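\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\ten}{\otimes}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fg}{\mathfrak{g}}

\begin{document}

\title{A note on Hochschild complexes and Koszul--Moore duality}
\author{Claude}
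\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof of Keller's theorem that the Hochschild complexes
of an augmented dg algebra and of a Koszul--Moore dual dg coalgebra are
isomorphic in the homotopy category of $B_\infty$-algebras. Both are
quotients, with acyclic kernels, of a single complex of derivations, whose
$B_\infty$-structure comes from a universal property.
\end{abstract}

\maketitle

\section{Introduction}

Our starting point is the following recipe:
\begin{quote}
To compare two Hochschild complexes, let them act on the same object.
\end{quote}
Take for instance the symmetric algebra $SV$ on a finite-dimensional vector
space and the exterior coalgebra $\Lambda V$, cogenerated in degree $-1$. Up
to a shift, the Hochschild cochains of $SV$ are the coderivations of its bar
construction $B$, and those of $\Lambda V$ are the derivations of its cobar
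construction $\Omega$. The Koszul complex $X=SV\ten\Lambda V$ is a module over
$SV$ and a comodule over $\Lambda V$. So there is a twisted tensor product
\[
Y=B\ten X\ten\Omega ,
\]
and cochains of both kinds act on it.

Keller \cite{Keller19} proved that for any augmented dg algebra $A$ and any
Koszul--Moore dual dg coalgebra $C$, the natural isomorphism
$HH^*(C)\to HH^*(A)$ lifts to the homotopy category of $B_\infty$-algebras.
We show that the recipe suffices to prove this (Theorem~\ref{thm:main}). The
derivations of the triple $(B,Y,\Omega)$ form, up to a shift, a
$B_\infty$-algebra $E$, and restriction to $B$ and to $\Omega$ yields strict
quasi-isomorphisms
\[
CH(A)\longleftarrow E\longrightarrow CH(C)
\]
onto the two Hochschild complexes. The $B_\infty$-structure is given by
composing operators, so that there are no brace identities to check. That the
arrows are quasi-isomorphisms is read off from one diagram, which also
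identifies the map induced in cohomology. We need neither the comparison
theorem of Lowen--Van den Bergh \cite{LVdB}, on which the original proof
rests, nor any invariance theorem for Hochschild complexes.

The background we use is collected in section~\ref{s:reminder} and the proof
occupies section~\ref{s:comparison}. Earlier work, and the ideas we borrow
from it, are discussed in Remark~\ref{rem:history}.

\section{Reminder on twisting cochains and Hochschild complexes}
\label{s:reminder}

Let $k$ be a field. Vector spaces are $\mathbb{Z}$-graded, differentials have
degree $1$ and the suspension $s$ has degree $-1$. We use the Koszul sign rule,
graded commutators and graded $\Hom$-spaces. Multiplications and actions are
written $\mu$, comultiplications and coactions $\Delta$, units $\eta$ and
counits $\eps$.

A co-augmented coalgebra $K$ is \emph{cocomplete} if it is the union of the
subspaces $K_n=\ker(K\to (K/k)^{\ten(n+1)})$, $n\geq 0$. These satisfy $K_0=k$
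and $\Delta(K_n)\subset\sum_{i+j=n}K_i\ten K_j$. We put
$TU=\bigoplus_{n\geq0}U^{\ten n}$. With the deconcatenation coproduct, $TU$ is
cofree: for cocomplete $K$, the morphisms of co-augmented coalgebras $K\to TU$
correspond bijectively to the linear maps $\ker(\eps)\to U$ of degree $0$.

Let $C$ be a dg coalgebra and $A$ a dg algebra. Then $\Hom(C,A)$ is a dg
algebra for the convolution $f*g=\mu(f\ten g)\Delta$. A \emph{twisting cochain}
is an element $\tau$ of degree $1$ with $d(\tau)+\tau*\tau=0$. We write
$\Hom^\tau(C,A)$ for $\Hom(C,A)$ with the differential $d+[\tau,?]$. If $L$ is
a right dg $C$-comodule and $N$ a left dg $A$-module, then
\[
f\mapsto f^\cap=(\id\ten\mu)(\id\ten f\ten\id)(\Delta\ten\id)
\]
is a dg algebra morphism from $\Hom(C,A)$ to the endomorphisms of $L\ten N$,
and $L\ten_\tau N$ denotes $L\ten N$ with the differential $d+\tau^\cap$. If
instead $N$ is a right module and $L$ a left comodule, then $N\ten_\tau L$
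has the differential $d-(\mu\ten\id)(\id\ten\tau\ten\id)(\id\ten\Delta)$.

For the rest of the paper, $A$ is augmented, $C$ is co-augmented and
cocomplete, and $\tau:C\to A$ is a twisting cochain with $\tau(1)=0$ and with
values in the augmentation ideal. We assume that $\tau$ is \emph{acyclic},
which means that the adjoint functors $?\ten_\tau A$ and $?\ten_\tau C$ are
equivalences between the coderived category $\cd C$ and the derived category
$\cd A$. One then calls $A$ and $C$ \emph{Koszul--Moore dual}. The hypothesis
will only be used through the following classical consequences.

\begin{theorem}[{\cite{Lefevre03}, cf.\ \cite[6.4--6.5]{Positselski11}}]
\label{thm:LH}
The morphism from the reduced cobar construction of $C$ to $A$ induced by
$\tau$ is a quasi-isomorphism. So is
\[
\phi: Q=A\ten_\tau C\ten_\tau A\to A,\qquad
a\ten c\ten a'\mapsto \eps(c)\,aa'.
\]
\end{theorem}

Let $B=T(sA)$ and $\Omega=T(s^{-1}C)$ be the \emph{unreduced} bar and cobar
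constructions. Their differentials are the unique coderivation $d_B$ and
derivation $d_\Omega$ for which the maps $\pi:B\to sA\to A$ and
$\iota:C\to s^{-1}C\subset\Omega$ given by $s^{-1}$ are twisting cochains.
The \emph{Hochschild complexes} are
\[
CH(A)=\Hom^\pi(B,A)\quad\mbox{and}\quad CH(C)=\Hom^\iota(C,\Omega).
\]
Put $P=A\ten_\pi B\ten_\pi A$ and $I=C\ten_\iota\Omega\ten_\iota C$. For a
linear map $f:U\to A$, let $\ol f:A\ten U\ten A\to A$ be its extension to a
bimodule map. Dually, let $\wt g:C\to I$ be the bicomodule map lifting
$g:C\to\Omega$. We get isomorphisms of complexes $CH(A)=\Hom_{A^e}(P,A)$ and
$CH(C)=\Hom_{C^e}(C,I)$, which take the units $\eta\eps$ to the bar resolution
$\rho:P\to A$ and the cobar resolution $\sigma:C\to I$. They identify the
cohomologies of the Hochschild complexes with
\[
HH^*(A)=\Ext^*_{A^e}(A,A)\quad\mbox{and}\quad HH^*(C)=\Ext^*_{C^e}(C,C),
\]
cocycles $f$ and $g$ representing $\ol f\rho^{-1}$ and $\sigma^{-1}\wt g$.
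The second $\Ext$ is taken in the coderived category, cf.\
\cite[4.4]{Positselski11}. This is why $\Omega$ is a direct sum; with a
product, $HH^0(\Lambda V)$ would become the completion of $SV$.

The Koszul--Moore functor for bicomodules is
$\Gamma=A\,\ten_\tau\,?\ten_\tau A:\cd(C^e)\to\cd(A^e)$. Since $\Gamma C=Q$,
it induces an algebra morphism
\[
\Phi:HH^*(C)\to HH^*(A),\qquad u\mapsto\phi\,\Gamma(u)\,\phi^{-1}.
\]
This is the isomorphism considered in \cite{Keller19}. We do not assume that
it is bijective.

Following \cite[5.2]{GetzlerJones94}, a \emph{$B_\infty$-algebra} is a graded
space $E$ together with a differential and a multiplication making the
coalgebra $T(sE)$ into a dg bialgebra whose unit is the empty word. A (strict)
\emph{morphism} is a linear map $E\to E'$ inducing a morphism of dg bialgebras.
The \emph{homotopy category} is obtained by inverting the quasi-isomorphisms.

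To recall the $B_\infty$-structures on the Hochschild complexes, put
\[
\fa=\Hom(B,sA)\quad\mbox{and}\quad\fc=\Hom(s^{-1}C,\Omega).
\]
We identify these spaces with $sCH(A)$ and $sCH(C)$ by writing $F=sf$ and
$G=sg$, where
\begin{equation}\label{eq:shift}
f=\pi F\quad\mbox{and}\quad g=(-1)^{|G|}G\iota .
\end{equation}
A word $x=(u_1|\cdots|u_n)$ of $T\fa$, respectively $T\fc$, defines the
endomorphism
\[
\wh x=\sum_{i_0,\ldots,i_n\geq 0}
\id^{\ten i_0}\ten u_1\ten\id^{\ten i_1}\ten\cdots\ten u_n\ten\id^{\ten i_n}
\]
of $B$, respectively $\Omega$. For $n=1$, this identifies $\fa$ with the space
of coderivations of $B$ and $\fc$ with the space of derivations of $\Omega$.
By cofreeness, the multiplications of $T\fa$ and $T\fc$ are determined by the
projections of the products $xy$ to $\fa$ and $\fc$, for non empty words $x$
and $y$. In $T\fa$, this projection is the \emph{brace} $x\circ\wh y$ if $x$
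has length one, and is zero otherwise \cite{GetzlerJones94}. In $T\fc$, it is
the \emph{co-brace} $\wh x\circ y$ if $y$ has length one, and is zero otherwise
\cite{LVdB}. The differentials are the commutators with $d_B\in\fa$ and
$d_\Omega\in\fc$. Their linear and quadratic components give the Hochschild
differential and the cup product. The Gerstenhaber bracket is the commutator
of words of length one.

\section{Comparison of the Hochschild complexes}
\label{s:comparison}

The complex $X=A\ten_\tau C$ is a left dg $A$-module and a right dg
$C$-comodule, and the two structures commute. Thus we can form
\[
Y=B\ten_\pi X\ten_\iota\Omega ,
\]
which is a left dg $B$-comodule and a right dg $\Omega$-module. Let $M$ be the
complex of its $B$-colinear and $\Omega$-linear endomorphisms. As a graded
space, we identify $M$ with $\Hom(B\ten X,X\ten\Omega)$ via
$h\mapsto(\eps\ten\id\ten\id)\,h\,(\id\ten\id\ten\eta)$. Define
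\[
CH(A)\xrightarrow{\ \alpha\ }M\xleftarrow{\ \beta\ }CH(C),\qquad
\alpha(f)=f^\cap\ten\id_\Omega,\quad \beta(g)=\id_B\ten g^\cap .
\]
These maps are multiplicative, they are compatible with the differentials
before twisting by $\pi$ and $\iota$, and their images commute. Since
\begin{equation}\label{eq:dY}
d_Y=d_B\ten\id\ten\id+\id\ten d_X\ten\id+\id\ten\id\ten d_\Omega
+\alpha(\pi)+\beta(\iota),
\end{equation}
they are morphisms of complexes.

\begin{proposition}\label{prop:qis}
The maps $\alpha$ and $\beta$ are quasi-isomorphisms, and
$\Phi=H^*(\alpha)^{-1}H^*(\beta)$.
\end{proposition}

\begin{proof}
We first adjust $\iota$ so that it vanishes at $1$. The element $t=\iota(1)$
satisfies $dt+t^2=0$. Let $\Omega'$ be the algebra $\Omega$ with the
differential $d_\Omega+[t,?]$. Then $\iota'=\iota-t\eps$ is a twisting cochain
$C\to\Omega'$ with $\iota'(1)=0$, and $CH(C)=\Hom^{\iota'}(C,\Omega')$. The dg
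algebra $\Omega'$ is the free product of the reduced cobar construction,
generated by $\iota'(C)$, and of $k[t]$, where now $dt=t^2$. The ideal $tk[t]$
is acyclic because $d(t^{2n-1})=t^{2n}$. By the K\"unneth formula, the
inclusion of the reduced cobar construction into $\Omega'$ is therefore a
quasi-isomorphism. Let $p:\Omega\to A$ be the dg algebra morphism with
$p\iota=\tau$. As $p(t)=0$, it is also a dg algebra morphism $\Omega'\to A$,
with $p\iota'=\tau$. By Theorem~\ref{thm:LH}, $p:\Omega'\to A$ is a
quasi-isomorphism.

Put $N=X\ten_{\iota'}\Omega'$. The differentials of $B\ten_\pi N$ and $Y$
differ by the operator $y\mapsto(-1)^{|y|}yt$, which commutes with all
$\Omega$-linear maps. So $M$ is also the endomorphism complex of
$B\ten_\pi N$, and we have
\[
M=\Hom_{A\text{-}\Omega'}(P\ten_AN,N).
\]
Indeed, both sides consist of the $\Omega'$-linear maps $h:B\ten_\pi N\to N$,
with the differential $h\mapsto d(h)+\mu(\pi\ten h)(\Delta\ten\id)$.

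Call a dg bimodule $Z$ \emph{semi-free} if it has an exhaustive filtration
$0=Z_{-1}\subset Z_0\subset\cdots$ whose subquotients are free bimodules on
complexes of vector spaces. As is well known, $\Hom(Z,?)$ and the tensor
product with $Z$ on either side then preserve quasi-isomorphisms, and
quasi-isomorphisms between semi-free bimodules are homotopy equivalences.
Filter $B$ by the length of words and $C$ by the $C_n$. Since $\pi$, $\tau$
and $\iota'$ vanish at $1$, the twisting terms they define lower these
filtrations. Hence the bimodules
\[
P,\quad Q,\quad N,\quad P\ten_AQ,\quad P\ten_AN\quad\mbox{and}\quad
R=\Omega'\ten_{\iota'}C\ten_{\iota'}\Omega'
\]
are semi-free. Now consider the diagram
\[
\xymatrix@C=3.2em{
CH(A)\ar[r]^-{\alpha}\ar[d]_{f\mapsto\ol f} & M\ar[d]^{\gamma} &
CH(C)\ar[l]_-{\beta}\ar[d]^{g\mapsto\ol{pg}}\\
\Hom_{A^e}(P,A)\ar[r]_-{(\id\ten\phi)^*} & \Hom_{A^e}(P\ten_AQ,A) &
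\Hom_{A^e}(Q,A)\ar[l]^-{(\rho\ten\id)^*}
}
\]
where $\gamma$ is obtained by applying $\Hom_{A\text{-}\Omega'}(P\ten_AN,?)$
to the composition
\[
N\xrightarrow{\ \id\ten p\ }N\ten_{\Omega'}A=Q\xrightarrow{\ \phi\ }A .
\]
The diagram commutes: on a generator $b\ten a\ten c\in B\ten A\ten C$ of
$P\ten_AQ$, both paths give $f(b)\,a\,\eps(c)$ in the left square and
$(-1)^{|g||a|}\eps(b)\,a\,pg(c)$ in the right square.

The left vertical arrow is an isomorphism. The middle one is a
quasi-isomorphism because $\id\ten p$ and $\phi$ are. The right one is a
quasi-isomorphism because it is obtained by applying $\Hom_{\Omega'^e}(R,?)$
to $p$. The bottom arrows are induced by quasi-isomorphisms between semi-free
bimodules, so they are homotopy equivalences. It follows that $\alpha$ and
$\beta$ are quasi-isomorphisms.

It remains to compare with $\Phi$. Applying $p$ to the middle factor of $I$
and then $\phi\ten\phi$, we get a morphism of dg bimodules
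$\psi:\Gamma I\to Q\ten_AQ\to A$. By the counit axiom,
$\psi\,\Gamma(\wt g)=\ol{pg}$ for each cochain $g$. In particular,
$\psi\,\Gamma(\sigma)=\phi$. So for a cocycle $g$, we have
\[
\Phi(\sigma^{-1}\wt g)=\phi\,\Gamma(\sigma)^{-1}\,\Gamma(\wt g)\,\phi^{-1}
=\ol{pg}\,\phi^{-1}.
\]
If $f$ is a cocycle such that $\alpha(f)$ is cohomologous to $\beta(g)$, the
diagram gives $\ol f\,(\id\ten\phi)=\ol{pg}\,(\rho\ten\id)$ in $\cd(A^e)$.
Since $\rho\,(\id\ten\phi)=\phi\,(\rho\ten\id)$, we conclude that
$\ol f\rho^{-1}=\ol{pg}\,\phi^{-1}$.
\end{proof}

We now forget the differentials for a moment. Let $K$ be a cocomplete graded
coalgebra. We write $x_1\ten\cdots\ten x_n$ for the iterated coproduct
$\Delta^{(n)}(x)$, the sum being understood. A \emph{measuring} of the triple
$(B,Y,\Omega)$ by $K$ consists of linear maps $x\mapsto x_B$, $x\mapsto x_Y$,
$x\mapsto x_\Omega$ of degree $0$ from $K$ to the $k$-linear endomorphisms of
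$B$, $Y$ and $\Omega$, such that $1\in K$ operates by the identities and each
$x\in K$ commutes with the six structure maps
\begin{gather*}
B\to B\ten B,\qquad B\to k,\qquad Y\to B\ten Y,\\
\Omega\ten\Omega\to\Omega,\qquad k\to\Omega,\qquad Y\ten\Omega\to Y.
\end{gather*}
Here $x$ operates on a tensor product by $x_1\ten x_2$ and on $k$ by
$\eps(x)$. The \emph{components} of $x$ are
\[
F(x)=\pr_{sA}\circ\,x_B,\qquad
h(x)=(\eps\ten\id\ten\id)\,x_Y\,(\id\ten\id\ten\eta),\qquad
G(x)=x_\Omega|_{s^{-1}C}.
\]
They form an element of the graded space
\[
\fe=\fa\oplus M\oplus\fc .
\]

\begin{proposition}\label{prop:bialgebra}
\begin{itemize}
\item[a)] Taking components yields a bijection from the measurings by $K$ to
the linear maps $\ker(\eps)\to\fe$ of degree $0$. Thus there is a universal
measuring by $T\fe$: each measuring by $K$ is obtained from it along a unique
morphism of co-augmented coalgebras $K\to T\fe$.
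\item[b)] The coalgebra $T\fe$ is a bialgebra in such a way that the universal
measuring makes $B$, $Y$ and $\Omega$ into $T\fe$-modules. The maps
$T\fa\leftarrow T\fe\to T\fc$ induced by the projections are bialgebra
morphisms.
\end{itemize}
\end{proposition}

\begin{proof}
a) The components of $1$ are prescribed, so a map $\ker(\eps)\to\fe$
determines $F$, $h$ and $G$ on all of $K$. The conditions involving only $B$
say that $K\ten B\to B$ is a coalgebra morphism. As $K\ten B$ is cocomplete
and $B$ is cofree, there is exactly one solution with component $F$. As
$\Omega$ is free, the conditions involving only $\Omega$ have exactly one
solution with component $G$. Explicitly,
\begin{equation}\label{eq:xB}
x_B=\sum_{n\geq0}\bigl(F(x_1)\ten\cdots\ten F(x_n)\bigr)\Delta^{(n)},\qquad
x_\Omega|_{(s^{-1}C)^{\ten n}}=G(x_1)\ten\cdots\ten G(x_n).
\end{equation}
The two conditions involving $Y$ then force
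\begin{equation}\label{eq:xY}
x_Y=(\id_B\ten\id_X\ten\mu)\,
\bigl((x_1)_B\ten h(x_2)\ten(x_3)_\Omega\bigr)\,
(\Delta\ten\id_X\ten\id_\Omega).
\end{equation}
Conversely, the operator \eqref{eq:xY} has the component
$\eps(x_1)h(x_2)\eps(x_3)=h(x)$ and is the identity for $x=1$. It satisfies the
two conditions by (co)associativity, since $K$ commutes with the
comultiplication of $B$ and the multiplication of $\Omega$.

b) Measurings by $K$ and $K'$ compose to a measuring by $K\ten K'$, in which
$x\ten y$ operates by $x_B\,y_B$, $x_Y\,y_Y$ and $x_\Omega\,y_\Omega$. The
composition of the universal measuring with itself is classified by a
coalgebra morphism $T\fe\ten T\fe\to T\fe$, which we take as the
multiplication. It is associative because both iterated products classify the
threefold composition. The empty word is a unit because multiplying by it
classifies the universal measuring itself.

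The same argument applies to measurings of $B$ alone and of $\Omega$ alone,
and yields multiplications on $T\fa$ and $T\fc$. They are the ones recalled in
section~\ref{s:reminder}. Indeed, by \eqref{eq:xB}, a word $x$ operates by
$\wh x$. So for non empty words $x$ and $y$, the projection of $xy$ to $\fa$
is $\pr_{sA}\circ\,\wh x\,\wh y$, which is $x\circ\wh y$ if $x$ has length one
and zero otherwise. Likewise, the projection to $\fc$ is
$\wh x\,\wh y\,|_{s^{-1}C}$, which is $\wh x\circ y$ if $y$ has length one and
zero otherwise. Finally, the maps $T\fe\to T\fa$ and $T\fe\to T\fc$ classify
the restrictions of the universal measuring to $B$ and to $\Omega$. They are
multiplicative because restriction commutes with composition.
\end{proof}

\begin{theorem}[Keller \cite{Keller19}]\label{thm:main}
The map $\Phi:HH^*(C)\to HH^*(A)$ lifts to an isomorphism $CH(C)\to CH(A)$ in
the homotopy category of $B_\infty$-algebras. Hence it is an isomorphism of
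Gerstenhaber algebras.
\end{theorem}

\begin{remark}\label{rem:history}
The proof in \cite{Keller19} chains three comparisons. It replaces $C$ with
the bar construction of $A$ by a coalgebra version of the argument of
\cite{Keller03}. It then passes to the bar resolution, viewed as a coalgebra
in $A$-bimodules. It concludes with the theorem of Lowen--Van den Bergh
\cite{LVdB}, whose proof uses the $B_\infty$-algebra attached to a coloured
properad \cite{MerkulovVallette09}. Here the three are replaced by one.

The idea of linking two Hochschild complexes by a third one, built from a
bimodule, is Keller's triangular matrix construction \cite{Keller03}. It was
adapted to an algebra and a coalgebra in \cite{LVdB}, and our $E$ is a relative
of the semi-co-Hochschild complex introduced there. Obtaining the bialgebra
$T\fa$ from its action on $B$ goes back to Getzler--Jones
\cite{GetzlerJones94}. Universal measurings are due to Sweedler
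\cite{Sweedler69}; see \cite{Batchelor00} for modules and \cite{AnelJoyal13}
for the dg setting. The complex $\Hom_{A^e}(Q,A)=\Hom^\tau(C,A)$ is a familiar
model for Hochschild cohomology, cf.\
\cite{Negron13,Herscovich14,BriggsGelinas17}. What we add is to glue $A$
directly to $C$ along $A\ten_\tau C$, and to get the $B_\infty$-structure of
the gluing from the measurings of $(B,Y,\Omega)$.

Comparisons with the Koszul dual \emph{algebra}, under Koszulity or
connectedness assumptions, were obtained by Buchweitz (cf.\ \cite{Keller03})
and in \cite{Keller03,FMT05,Herscovich14,BriggsGelinas17}. A non conilpotent
version, at the level of dg algebras, is given in \cite{GHLR}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The primitive elements of $T\fe$ are those of $\fe$. By \eqref{eq:xB} and
\eqref{eq:xY}, an element $(F,h,G)$ of $\fe$ operates on $B$, $Y$ and $\Omega$
by
\[
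\wh F,\qquad \wh F\ten\id\ten\id+h+\id\ten\id\ten\wh G,\qquad \wh G ,
\]
and it is determined by these three operators. By \eqref{eq:dY}, there is an
element $\delta\in\fe$ of degree $1$ which operates by $d_B$, $d_Y$ and
$d_\Omega$. Since $\delta$ is odd and primitive, $\delta^2$ is primitive. It
operates by zero, so $\delta^2=0$. Thus $[\delta,?]$ is a derivation and a
coderivation of square zero, and makes $T\fe$ into a dg bialgebra. In other
words, $E=s^{-1}\fe$ is a $B_\infty$-algebra. The bialgebra morphisms of
Proposition~\ref{prop:bialgebra} take $\delta$ to $d_B$ and $d_\Omega$. So the
projections
\[
CH(A)\longleftarrow E\longrightarrow CH(C)
\]
are surjective strict morphisms of $B_\infty$-algebras.

Let us compute the differential of $\fe$. Let $f$ and $g$ correspond to $F$
and $G$ as in \eqref{eq:shift}. Since $\wh F$ is a coderivation and $\wh G$ a
derivation, we have
\[
[\alpha(\pi),\wh F\ten\id\ten\id]=\alpha(\pi F)=\alpha(f),\qquad
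[\beta(\iota),\id\ten\id\ten\wh G]=-(-1)^{|G|}\beta(G\iota)=-\beta(g).
\]
Moreover, $\wh F\ten\id\ten\id$ commutes with $\beta(\iota)$ and
$\id\ten\id\ten\wh G$ commutes with $\alpha(\pi)$, as they involve different
tensor factors. By \eqref{eq:dY}, we obtain
\begin{equation}\label{eq:dE}
[\delta,(F,h,G)]=
\bigl([d_B,F],\ [d_Y,h]+\alpha(f)-\beta(g),\ [d_\Omega,G]\bigr).
\end{equation}
Hence the kernel of $\fe\to\fa$ is the cone over $-\beta$ and the kernel of
$\fe\to\fc$ is the cone over $\alpha$. Both are acyclic by
Proposition~\ref{prop:qis}. So the two projections are quasi-isomorphisms and
define an isomorphism $CH(C)\to CH(A)$ in the homotopy category. If $(F,h,G)$
is a cocycle, then $\alpha(f)$ and $\beta(g)$ are cohomologous by
\eqref{eq:dE}. Therefore, the map induced in cohomology is
$H^*(\alpha)^{-1}H^*(\beta)=\Phi$.
\end{proof}

\begin{example}
Let $D_A$ be a derivation of $A$ and $D_C$ a coderivation of $C$, both of
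degree $0$ and commuting with the differentials, such that
$D_A\tau=\tau D_C$. By the Leibniz rule, they operate on $B$, $Y$ and $\Omega$,
and the resulting operators commute with the three differentials. So they
define a cocycle of $E$, and $\Phi$ takes the class of $\iota D_C$ to that of
$D_A\pi$. For instance, let $\fg$ be a finite-dimensional Lie algebra in
characteristic $0$. Its enveloping algebra $U\fg$ is Koszul--Moore dual to its
Chevalley--Eilenberg coalgebra $\Lambda\fg$, and each derivation of $\fg$
yields such a pair. Thus the isomorphism $HH^1(\Lambda\fg)\to HH^1(U\fg)$ is
compatible with the natural Lie algebra morphisms from
$\operatorname{Der}(\fg)$.
\end{example}

\end{document}
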